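\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}

\begin{document}
\title[Rectangles in low-contrast random environments]{Motion of rectangles
in low-contrast random environments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruf's homogenization theorem for the minimizing
movement of a rectangle on the square lattice with weakly random,
$\alpha$-mixing interactions. The shape of the minimizers follows by counting
intervals in rows and columns, and their velocity by adding or removing one
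layer of sites. The only probabilistic ingredient is a fourth moment estimate.
The argument also covers fields that are stationary only under $m\Z^2$.
\end{abstract}
\maketitle

\section*{Introduction}
The scheme of Almgren, Taylor and Wang \cite{ATW} approximates a
curvature-driven motion by minimizing, at each time step, the sum of a
perimeter and a term that penalizes the distance from the previous set.
Braides, Gelli and Novaga \cite{BGN} studied it on the lattice $\e\Z^2$. They
found that for the time step $\tau=\g\e$ a side of length $L$ of a rectangle
moves, in the limit $\e\to0$, with the quantized velocity
$\frac1\g\lfloor 2\g/L\rfloor$, at least when $2\g/L$ is not an integer.

Ruf \cite{Ruf} gave each bond $\xi$ the random weight $1+\e c_\xi$. His main
result, \cite[Theorem 2.6]{Ruf}, states that the limit law is almost surely
unchanged if the field $c_\xi$ is stationary, smaller than $1/(4\g)$ in modulus,
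and $\alpha$-mixing with summable coefficients. We prove this result again, under
the same hypotheses, as Theorem \ref{main}. The proof in \cite{Ruf}, the only one
known to us, has three parts, and we simplify each of them.

The first part shows that rectangles remain rectangles. In \cite{Ruf} this rests
on a comparison with an auxiliary deterministic flow, whose description is
imported from \cite{BGN}, and on the isoperimetric inequality. We insert four
explicit competitors into one elementary inequality. This also bounds the
displacement of the sides, and it uses no result on the deterministic problem.

The second part is a law of large numbers along sides whose lattice position
varies with $\e$. In \cite{Ruf} it is derived from Berbee's theorem \cite{Berbee}
and Birkhoff's ergodic theorem, with several cases according to the position of
the limit side. We treat all sides at once by summing a fourth moment bound over
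dyadic blocks.

The third part identifies the velocity. Instead of expanding the energy in four
displacements and taking limits of minimizers and weak$^*$ limits, we move one side
by one layer in either direction. The two resulting inequalities bound the
difference quotients of the limit motion directly. In Section \ref{sec:m} we show
that they also give Ruf's extension to $m$-stationary fields,
\cite[Theorem 3.8]{Ruf}.

Beyond elementary analysis and probability, we use only Helly's selection theorem
and the classical covariance inequality \eqref{cov}.

\section{Notation and preliminaries}
\subsection{The random model in lattice units}
A \emph{bond} is a pair of nearest neighbors in $\Z^2$, identified with its
midpoint. For a finite set $A\subset\Z^2$ we write $|A|$ for its cardinality,
$\partial A$ for the set of bonds with exactly one endpoint in $A$, and
$P(A)=|\partial A|$. Connectedness refers to nearest neighbors. A
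\emph{rectangle} in $\Z^2$ is a product of two nonempty finite intervals, whose
cardinalities are its side lengths. A \emph{coordinate rectangle} in $\R^2$ is a
product of two bounded intervals, of positive length unless stated otherwise.

A \emph{run} of $A$ is a maximal interval of sites of $A$ in a row or in a column.
Since each run has two ends,
\begin{equation}\label{runs}
P(A)=2\cdot(\text{number of horizontal runs}+\text{number of vertical runs}).
\end{equation}
A \emph{dual line} is a family of bonds $\{\xi+ke:k\in\Z\}$, where $e$ is a unit
vector orthogonal to the bond $\xi$. A \emph{segment} is a finite set of
consecutive bonds of a dual line. Thus the boundary of a rectangle consists of
four segments, its sides.

Fix $\g>0$ and let $\{c_\xi\}$ be random variables, indexed by the bonds, with
\begin{equation}\label{small}
|c_\xi|<\frac1{4\g}\quad\text{for all $\xi$, almost surely.}
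\end{equation}
We consider only realizations for which this bound holds. Given a finite set
$F\subset\Z^2$, let $d(i)\geq1$ be the $\ell^\infty$-distance from the site $i$ to
$\Z^2\setminus F$ if $i\in F$, and to $F$ if $i\notin F$. The energy of
\cite{Ruf}, with lattice spacing $\e$ and time step $\tau=\g\e$, is
\[
\sum_{\xi\in\partial A}\e(1+\e c_\xi)+\frac{\e^3}{\tau}\sum_{i\in A\Delta F}d(i).
\]
After multiplication by $\g/\e^2$ it becomes
\[
E_F(A)=\lambda P(A)+b(\partial A)+D(A),
\]
where
\[
\lambda=\frac\g\e,\qquad b(S)=\sum_{\xi\in S}\g c_\xi,\qquad
D(A)=\sum_{i\in A\Delta F}d(i).
\]
We always take $\e\le4\g$. Then all bonds have positive weight, so infinite sets
have infinite energy and can be ignored. If $F=\emptyset$, then $d=+\infty$ and
the only minimizer is $\emptyset$.

Starting from $A^0$, let $A^{k+1}$ be any minimizer of $E_{A^k}$. The corresponding
\emph{discrete flow} with spacing $\e$ is
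\[
t\mapsto\bigcup_{i\in A^{\lfloor t/\tau\rfloor}}
\e\big(i+[-\tfrac12,\tfrac12)^2\big)\subset\R^2 .
\]

\begin{dfntn}
The field $\{c_\xi\}$ is \emph{stationary} if its law is invariant under
translations by $\Z^2$, and \emph{$m$-stationary} if its law is invariant under
translations by $m\Z^2$. It is \emph{$\alpha$-mixing}, with coefficients
$\alpha(n)\to0$, if
\[
|\PP(U\cap V)-\PP(U)\PP(V)|\le\alpha(n)
\]
whenever the events $U,V$ are determined by the field on two sets of bonds at
distance at least $n$.
\end{dfntn}

We put $\alpha(0)=1$. As in \cite{Ruf}, the assumption on the coefficients is
\begin{equation}\label{mixing}
\sum_{n\ge0}\alpha(n)<+\infty.
\end{equation}
If two random variables $Y,Z$ with $|Y|,|Z|\le1$ are determined by the field on
two sets of bonds at distance at least $n$, then
\begin{equation}\label{cov}
|\EE[YZ]-\EE[Y]\EE[Z]|\le4\alpha(n);
\end{equation}
see \cite{Ibr} or \cite[Section 27]{Bil}.

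\subsection{Earlier results and methods}
Periodic environments were treated by Braides and Scilla \cite{BrSc} for high
contrast and by Scilla \cite{Scilla} for low contrast. For later work on related
lattice flows we refer to \cite{BrSo,CDM,CFS}.

Several ideas below come from this literature. Replacing a connected set by the
smallest rectangle containing it, and discarding the components away from a large
core, are standard; see \cite{BGN,BrSc,Ruf}. Our contribution here is the direct
proof, by \eqref{runs}, that the core is present. Inequality \eqref{basic} and Lemma
\ref{confine} isolate the way \eqref{small} is used in
\cite[Proposition 2.1]{Ruf}. A variation by one layer is used in \cite{Scilla} to
compute the pinning threshold. Estimating a fourth moment by splitting at the
largest gap is classical; see \cite[Section 27]{Bil}. Finally, the comparison of
orbits in Section \ref{sec:m} is Poincar\'e's argument for the rotation number,
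which appears in this setting in \cite{BrSc,Ruf}.

\section{Limit motion of a rectangle}
\subsection{Shape of the minimizers}
This subsection is deterministic. Adding or removing one site changes
$\partial A$ in four bonds, so by \eqref{small} it changes $b(\partial A)$ by less
than $1$. Hence, for all finite sets $A\ne B$,
\begin{equation}\label{basic}
E_F(B)-E_F(A)<\lambda\big(P(B)-P(A)\big)+D(B)-D(A)+|A\Delta B|.
\end{equation}
In particular, if $A$ is a minimizer and the right-hand side is nonpositive for
some $B$, then $B=A$.

\begin{lmm}\label{confine}
If $F$ is contained in a rectangle $R$, then $E_F$ has minimizers, and all of them
are contained in $R$.
\end{lmm}

\begin{proof}
We may assume that $F\ne\emptyset$. Let $A\not\subset R$ and $B=A\cap R$. Each run
of $A$ leaves at most one run of $B$, so $P(B)\le P(A)$. Moreover
$D(B)-D(A)\le-|A\setminus R|$, and \eqref{basic} gives $E_F(B)<E_F(A)$. Thus only
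the finitely many subsets of $R$ compete.
\end{proof}

\begin{prpstn}\label{shape}
Let $N\ge1$ be an integer with $N(N+1)\le2\lambda$, and let $F$ be a rectangle
with side lengths at least $2N+4\lambda/N$. Let $K=\{i\in F:d(i)>N\}$ be the
rectangle obtained by removing $N$ layers from each side of $F$. Then every
minimizer $A$ of $E_F$ is a rectangle, and $K\subset A\subset F$.
\end{prpstn}

\begin{proof}
Lemma \ref{confine} gives $A\subset F$.

\smallskip\noindent
\textbf{Step 1} The minimizer contains $K$.

Take $B=A\cup K$. Adding an interval to a subset of $\Z$ raises the number of runs
by at most one, and does not raise it if the interval meets the set. Each row and
each column of $K$ has at least $4\lambda/N$ sites. Therefore at most
$\frac N{4\lambda}|K\setminus A|$ rows of $K$ are disjoint from $A$, and the same
bound holds for the columns. By \eqref{runs},
\[
\lambda\big(P(B)-P(A)\big)\le N|K\setminus A|.
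\]
Since $D(B)-D(A)\le-(N+1)|K\setminus A|$, inequality \eqref{basic} yields $B=A$.

\smallskip\noindent
\textbf{Step 2} Every connected component $C$ of $A$ is a rectangle.

Let $R\subset F$ be the smallest rectangle containing $C$ and take $B=A\cup R$.
As $C$ is connected, it meets every row and column of $R$, so $P(R)\le P(C)$ by
\eqref{runs}. Hence
\[
P(B)\le P(A\setminus C)+P(R)\le P(A\setminus C)+P(C)=P(A).
\]
Since $D(B)-D(A)\le-|R\setminus A|$, we obtain $B=A$. Thus $R\subset A$, and $C=R$.

\smallskip\noindent
\textbf{Step 3} There is only one component.

Suppose that $C$ is a component other than the one containing $K$, and take
$B=A\setminus C$. The rectangles $C,K\subset F$ are disjoint, so their projections
on one of the axes are disjoint. Hence $C$ has a side of length at most $N$, and
\[
\lambda\big(P(B)-P(A)\big)=-\lambda P(C)\le-\frac{2\lambda}{N}|C|\le-(N+1)|C|.
\]
Since $D(B)-D(A)\le N|C|$, we obtain $B=A$, a contradiction.
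\end{proof}

\subsection{Identification of the velocity}
We first compare a minimizer with the rectangles that have one layer less or one
layer more.

\begin{lmm}\label{layer}
In the setting of Proposition \ref{shape}, consider a side of $F$ of length $H$.
Let the corresponding side $S$ of $A$ lie $n\in\{0,\dots,N\}$ layers further
inside, and let $S^+$ and $S^-$ be the translates of $S$ by one unit inward and
outward. Then
\begin{align}
2\lambda&\le(n+1)H+b(S^+)-b(S)+\tfrac12,\label{remove}\\
2\lambda&\ge n(H-2N)+b(S)-b(S^-)-\tfrac12\qquad\text{if }n\ge1.\label{add}
\end{align}
\end{lmm}

\begin{proof}
Say that $S$ is the left side. Note that $A\supset K$ has at least
$4\lambda/N\ge2$ columns. Its first column has at most $H$ sites, on which
$d\le n+1$. Removing this column replaces $S$ by $S^+$ in $\partial A$ and deletes
two further bonds. By minimality,
\[
0\le-2\lambda+b(S^+)-b(S)+\tfrac12+(n+1)H.
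\]
If $n\ge1$, we can instead extend $A$ within $F$ by one column to the left. This
replaces $S$ by $S^-$ and creates two further bonds. We have $d=n$ at the $H-2N$
new sites lying in the rows that meet $K$, so
\[
0\le2\lambda+b(S^-)-b(S)+\tfrac12-n(H-2N).\qedhere
\]
\end{proof}

The random terms in \eqref{remove} and \eqref{add} are controlled by the following
uniform law of large numbers, which needs no stationarity.

\begin{prpstn}\label{lln}
Assume \eqref{small} and \eqref{mixing}. Put $X(S)=b(S)-\EE[b(S)]$, and let
$\sigma(r)$ be the maximum of $|X(S)|$ over all segments $S\subset[-r,r]^2$. Then
almost surely $\sigma(r)/r\to0$ as $r\to+\infty$.
\end{prpstn}

\begin{proof}
For a segment $S$ of $n$ bonds write $X(S)=X_1+\dots+X_n$, in the order of the
bonds. The $X_p$ are centered and bounded by $1$. Let $p_1\le p_2\le p_3\le p_4$
have consecutive gaps $g_1,g_2,g_3$, with maximum $g$. Applying \eqref{cov} across
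a largest gap, and again to both pairs if this is the middle gap, we get
\[
|\EE[X_{p_1}X_{p_2}X_{p_3}X_{p_4}]|\le4\alpha(g)+16\alpha(g_1)\alpha(g_3).
\]
At most $3(g+1)^2$ triples of gaps have maximum $g$. Summing over $p_1$ and the
gaps and using \eqref{mixing}, we find a constant $C$, independent of $S$, such
that
\begin{equation}\label{fourth}
\EE[X(S)^4]\le C\Big(n\sum_{g<n}(g+1)^2\alpha(g)+n^2\Big).
\end{equation}

From now on $n$ runs through the powers of $2$. For each $n$, cut every dual line
into segments of $n$ bonds, called blocks. Fix an integer $q\ge1$ and let $Y_n$ be
the maximum of $|X(S)|$ over the blocks contained in $[-qn,qn]^2$. This square
meets $4qn$ dual lines and contains at most $2q+1$ blocks of each. Bounding
$Y_n^4$ by the sum of the fourth powers, we deduce from \eqref{fourth} that
\[
\EE\sum_n\Big(\frac{Y_n}{n}\Big)^4
\le C_q\Big(\sum_{g\ge0}(g+1)^2\alpha(g)\sum_{n>g}\frac1{n^2}
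+\sum_n\frac1n\Big)
\le2C_q\Big(\sum_{g\ge0}\alpha(g)+1\Big)<+\infty.
\]
Thus, almost surely, $Y_n/n\to0$ for every $q$.

A segment in $[-qn,qn]^2$ consists of at most $2q+1$ blocks and at most $2n$ other
bonds, so $\sigma(qn)\le(2q+1)Y_n+2n$. Choosing $n$ with $qn/2<r\le qn$, we obtain
$\limsup_{r}\sigma(r)/r\le4/q$. Since $q$ is arbitrary, the claim follows.
\end{proof}

We can now prove the main theorem. The \emph{position} of a side is its coordinate
in the direction of its inner normal. We say that its inward velocity at time $t$
lies in an interval if all limit points of the difference quotients of the position
at $t$ do. When the interval is a point, this is classical differentiability.

\begin{thrm}[Ruf]\label{main}
Let $\{c_\xi\}$ be stationary and $\alpha$-mixing, and assume \eqref{small} and
\eqref{mixing}. Almost every realization has the following property.

Let $\e_j\downarrow0$ and let $A_j(\cdot)$ be any discrete flows with spacings
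$\e_j$, whose initial sets are coordinate rectangles converging in the Hausdorff
metric to a coordinate rectangle $A$. Then there are $t^*\in(0,+\infty]$ and
coordinate rectangles $A(t)$, $0\le t<t^*$, with $A(0)=A$, such that along a
subsequence $A_j(t)\to A(t)$ in the Hausdorff metric, locally uniformly on
$[0,t^*)$. The positions of the four sides of $A(t)$ are locally Lipschitz. At
every $t<t^*$ their lengths $L_i(t)$ and inward velocities $v_i(t)$ satisfy
\[
v_i(t)\
\begin{cases}
=\dfrac1\g\Big\lfloor\dfrac{2\g}{L_i(t)}\Big\rfloor
&\text{if }\dfrac{2\g}{L_i(t)}\notin\N,\\[3ex]
\in\dfrac1\g\Big[\dfrac{2\g}{L_i(t)}-1,\dfrac{2\g}{L_i(t)}\Big]
&\text{if }\dfrac{2\g}{L_i(t)}\in\N.
\end{cases}
\]
If $t^*$ is finite, it is the extinction time: $\min_iL_i(t)\to0$ as
$t\uparrow t^*$, and along the subsequence the area of $A_j(t)$ tends to $0$ for
all $t\ge t^*$.
\end{thrm}

\begin{proof}
Fix a realization for which \eqref{small} and the conclusion of Proposition
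\ref{lln} hold.

\smallskip\noindent
\textbf{Step 1} Compactness.

Let $R_j(t)$ be the smallest closed coordinate rectangle containing $A_j(t)$. If
the flow becomes empty, let $R_j(t)$ be from then on a fixed point of the last such
rectangle. By Lemma \ref{confine}, $R_j(t)$ is nonincreasing in $t$. The positions
of its sides are therefore monotone and uniformly bounded. By Helly's theorem, along
a subsequence they converge for every $t\geq0$ to the positions $x_i(t)$ of the
sides of a possibly degenerate coordinate rectangle $A(t)$. Let $\ell(t)$ be its
smaller side length, which is nonincreasing, and set $t^*=\inf\{t:\ell(t)=0\}$.

Suppose that $\ell(T)>2\eta>0$, and set $N=\lfloor8\g/\eta\rfloor+1$. For large
$j$, Proposition \ref{shape} applies with this $N$ to all rectangles with side
lengths at least $\eta/\e_j$. By induction, as long as the sides of $R_j(t)$ have
length at least $\eta$, the set $A_j(t)$ and its successor are coordinate
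rectangles, and each side advances by at most $N\e_j$ in a time step $\g\e_j$. For
large $j$ the sides of $R_j(T)$ are longer than $2\eta$, so this situation lasts at
least until the time $T+\g\eta/(4N)$. In particular,
\[
t^*\ge T+\frac{\g\eta}{4N}.
\]
Taking $T=0$ gives $t^*>0$. If $t^*$ is finite, the same bound forces
$\ell(T)\to0$ as $T\uparrow t^*$, and the area of $R_j(t)$ then tends to $0$ for
$t\geq t^*$. Moreover, the $x_i$ are $(N/\g)$-Lipschitz on $[0,T]$. The convergence
is uniform there, because the functions are monotone and their limits are
continuous.

\smallskip\noindent
\textbf{Step 2} A single time step.

Fix $T<t^*$, with $\eta$ and $N$ as above, and a square $[-M,M]^2$ containing all
$R_j(0)$. Consider a side of $A_j(t)$, $t\le T$, of length $L=\e_jH\ge\eta$, which
advances by $n$ layers in the next step. By stationarity, the segments in Lemma
\ref{layer} satisfy
\[
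\frac{|b(S^\pm)-b(S)|}{H}\le\frac{2\e_j\,\sigma(M/\e_j)}{\eta}\longrightarrow0.
\]
We divide \eqref{remove} and \eqref{add} by $H$. Since $2\lambda/H=2\g/L$ and
$n\le N$, this gives
\begin{equation}\label{onestep}
\frac{2\g}{L}-1-o(1)\le n\le\frac{2\g}{L}+o(1)
\end{equation}
as $j\to+\infty$, uniformly in $t\le T$. (For $n=0$ the upper bound is trivial.)

\smallskip\noindent
\textbf{Step 3} Passage to the limit.

Fix $t_0<T$, put $\kappa=2\g/L_i(t_0)$, and let $0<\delta<\kappa$. By Step 1 there
is an interval $I$, a neighborhood of $t_0$ in $[0,T]$, such that for large $j$ and
all $t\in I$ the length $L$ of the $i$-th side of $A_j(t)$ satisfies
$|2\g/L-\kappa|<\delta/2$. As $n$ is an integer, \eqref{onestep} then yields
$\lfloor\kappa-\delta\rfloor\le n\le\lfloor\kappa+\delta\rfloor$ for large $j$.
Each step moves the side by $\e_jn$ in the time $\g\e_j$. Summing over the steps
and letting $j\to+\infty$, we obtain
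\[
\frac{\lfloor\kappa-\delta\rfloor}{\g}\le\frac{x_i(t)-x_i(s)}{t-s}
\le\frac{\lfloor\kappa+\delta\rfloor}{\g}\qquad\text{for all }s<t\text{ in }I.
\]
For small $\delta$, both integer parts equal $\lfloor\kappa\rfloor$ if
$\kappa\notin\N$, and they equal $\kappa-1$ and $\kappa$ if $\kappa\in\N$.
\end{proof}

\section{Stationarity with respect to a sublattice}\label{sec:m}
The proof of Theorem \ref{main} is complete. We now show how the same estimates
apply to an $m$-stationary field. Fix one of the four sides, and number the dual
lines parallel to it by consecutive integers, increasing in the inward direction.
Let $\beta_y=\frac1m\EE[b(S)]$, where $S$ is any segment of $m$ bonds on the line
$y$. This sequence is $m$-periodic, and $|\beta_y|<1/4$.

For $\kappa=2\g/L$, the effective velocity of \cite{Ruf} is defined as the mean
displacement per step of the iteration $x\mapsto x+n$, where the integer $n\ge0$
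minimizes
\[
V(n)=-\kappa n+\tfrac12n(n+1)+\beta_{x+n}.
\]
This iteration can be written explicitly. The function
$G(y)=y+\beta_y-\beta_{y-1}$ is strictly increasing because $|\beta_y|<1/4$, and
$V(n)-V(n-1)=G(x+n)-x-\kappa$. Hence the largest minimizer takes $x$ to
\[
\Phi_\kappa(x)=\max\big(\{x\}\cup\{y\in\Z:G(y)\le x+\kappa\}\big).
\]
For $\kappa$ outside the locally finite set
\[
\Sigma=\{n+\beta_y-\beta_{y-1}:\ n,y\in\Z,\ n\ge0\},
\]
the minimizer is unique and $\Phi_\kappa$ is locally independent of $\kappa$.

The map $\Phi_\kappa(x)$ is nondecreasing in $x$ and in $\kappa$, and
$\Phi_\kappa(x+m)=\Phi_\kappa(x)+m$. The orbit of $0$ is eventually periodic modulo
$m$, and the iterates satisfy
$\Phi^k_\kappa(0)\le\Phi^k_\kappa(x)\le\Phi^k_\kappa(0)+m$ for $0\le x\le m$.
Therefore the limit
\begin{equation}\label{rotation}
\rho(\kappa)=\lim_{k\to+\infty}\frac{\Phi_\kappa^k(x)-x}{k}
\end{equation}
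exists uniformly in $x\in\Z$ and does not depend on $x$. It is nondecreasing in
$\kappa$ and locally constant outside $\Sigma$, where it is the effective velocity.
We write $\rho_i$ and $\Sigma_i$ for the objects belonging to the $i$-th side.

\begin{thrm}[Ruf]
Theorem \ref{main} holds for $m$-stationary fields with the following velocity
law, in which $\kappa=2\g/L_i(t)$:
\[
v_i(t)\
\begin{cases}
=\frac1\g\rho_i(\kappa)&\text{if }\kappa\notin\Sigma_i,\\[1ex]
\in\frac1\g\big[\rho_i(\kappa-),\rho_i(\kappa+)\big]&\text{if }\kappa\in\Sigma_i.
\end{cases}
\]
\end{thrm}

\begin{proof}
Step 1 of the previous proof did not use stationarity. In Step 2, let the side move
from the line $x$ to the line $y=x+n$. Since $H-2N\le|S|\le H$, we have
$\EE[b(S)]=H\beta_y+O(N+m)$. Proposition \ref{lln} gives $b(S)/H=\beta_y+o(1)$, and
likewise $b(S^\pm)/H=\beta_{y\pm1}+o(1)$. Thus \eqref{remove} and \eqref{add} become
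\[
G(y+1)\ge x+\frac{2\g}L-o(1),\qquad\quad
G(y)\le x+\frac{2\g}L+o(1)\quad\text{if }y>x.
\]
Take $\kappa$, $\delta$ and $I$ as in Step 3. For large $j$ and times in $I$ we get
$G(y+1)>x+\kappa-\delta$, and either $y=x$ or $G(y)\le x+\kappa+\delta$. This means
that
\[
\Phi_{\kappa-\delta}(x)\le y\le\Phi_{\kappa+\delta}(x).
\]
By monotonicity these bounds can be iterated, and \eqref{rotation} yields
\[
\frac{\rho_i(\kappa-\delta)}\g\le\frac{x_i(t)-x_i(s)}{t-s}
\le\frac{\rho_i(\kappa+\delta)}\g\qquad\text{for all }s<t\text{ in }I.
\]
Since $\delta$ is arbitrarily small, the claim follows.
\end{proof}

\end{document}
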